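\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\sH}{\mathsf{H}}
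\newcommand{\Div}{\operatorname{div}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hess}{\operatorname{Hess}}

\title[Morse--Bott property of area for generic $G$-invariant metrics]{The Morse--Bott property of the area functional for generic $G$-invariant metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact Lie group $G$ act on a closed connected manifold with trivial principal isotropy and positive cohomogeneity. We prove that for a generic $G$-invariant metric, every Jacobi field on every closed connected immersed minimal hypersurface, invariant or not, is generated by the action. This answers a question of T.~Wang for all such actions, including all effective non-transitive torus actions. An example shows that the answer can be negative even when the principal isotropy is finite. By the same method we prove White's conjecture on generic boundaries with a finite symmetry group, in every dimension and codimension, when the boundary is connected or the group acts freely on a dense subset of it.
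\end{abstract}

\maketitle

\section{Introduction}

White's bumpy metrics theorem \cite{W91} says that for a generic metric on a closed manifold $M^{n+1}$, no closed embedded minimal submanifold carries a nontrivial Jacobi field. It makes area a Morse function, and the Morse theory of minimal hypersurfaces in \cite{MN,Zhou,MMN} is built on it.

Suppose now that a compact Lie group $G$ acts on $M$ and only $G$-invariant metrics are allowed. For finite $G$, White \cite{W17} proved the same conclusion with no symmetry assumption on the submanifold. When $\dim G>0$, some degeneracy is unavoidable. If $\Sigma$ is a minimal hypersurface, then
\[
\fK(\Sigma):=\{A^\perp: A \text{ is a vector field generated by the action of } G\}
\]
consists of Jacobi fields, and it is nonzero unless $\Sigma$ is tangent to the orbits.

In his work on equivariant index estimates, T.~Wang \cite[Theorem 1.3]{Wang} showed that the \emph{$G$-invariant} minimal hypersurfaces of a generic invariant metric are nondegenerate. Statements of this kind are now a standard tool in equivariant min-max theory; see for instance \cite{Franz,WangDensity,WangMult}. For all the other minimal hypersurfaces he asked the following.

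\begin{question}[{\cite[Question 1.2]{Wang}}]\label{Q}
For a generic $G$-invariant metric, does every Jacobi field on every closed (connected) embedded minimal hypersurface $\Sigma$ belong to $\fK(\Sigma)$?
\end{question}

A positive answer makes area an equivariant Morse function in the sense of Wasserman \cite{Wa}. This is the first requirement for the equivariant Morse--Bott theory proposed in \cite{Wang}. Our main result is the following.

\begin{theorem}\label{Thm: main}
Let a compact Lie group $G$ act smoothly on a closed connected manifold $M^{n+1}$, $n\geq1$. Assume that some point has trivial isotropy group and that the action is not transitive. Let $3\leq k\leq\infty$. Then for a generic $G$-invariant $C^k$ metric on $M$, every Jacobi field on every closed connected immersed minimal hypersurface $\Sigma$ belongs to $\fK(\Sigma)$.
\end{theorem}

Here ``generic'' means outside a meager set. Immersions include finite covers, and $G$ need not be connected. After dividing by the kernel, the isotropy assumption holds for every action of an abelian group. It also holds for every principal $G$-bundle. It cannot be weakened to finiteness of the principal isotropy.

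\begin{example}\label{Ex}
Let $T\subset SU(2)$ be the binary tetrahedral group, and let $B$ be any closed connected manifold. Let $G=(SU(2)\times T)/\{\pm(1,1)\}$ act on $S^3\times B$ by $(p,q)\cdot(x,b)=(pxq^{-1},b)$. Each isotropy group has order $12$ and acts irreducibly on $T_xS^3$. So every invariant metric is a warped product with round fibers, and is $SO(4)$-invariant. The product of a Clifford torus with $B$ is then minimal, and it has a $4$-dimensional space of Jacobi fields, while $\dim G=3$.
\end{example}

Thus Question \ref{Q} has a negative answer for arbitrary actions, and a positive one for generically free actions of positive cohomogeneity. We do not treat transitive actions, and we do not classify the actions with nontrivial principal isotropy for which the answer is positive.

\subsection{Generic finiteness and index estimates}
Let $\omega_p(M,g)$ be the usual, non-equivariant, $p$-width. Theorem \ref{Thm: main} gives the following Morse--Bott form of the standard consequences of bumpiness.

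\begin{corollary}\label{Cor}
In Theorem \ref{Thm: main}, suppose that $3\leq n+1\leq7$ and $H^1(M;\R)=0$. Then a generic smooth $G$-invariant metric $g$ has the following properties.
\begin{itemize}
\item[(i)] For each $C$, the closed connected embedded minimal hypersurfaces with area and Morse index at most $C$ form finitely many $G$-orbits.
\item[(ii)] For each $p\geq1$, there is a closed embedded two-sided minimal hypersurface $\Sigma$ of multiplicity one and area $\omega_p(M,g)$, whose components $\Sigma_i$ satisfy
\[
{\rm Index}(\Sigma)\leq p\leq{\rm Index}(\Sigma)+\sum_i\dim (G/G_{\Sigma_i}).
\]
Here $G_{\Sigma_i}$ is the stabilizer of $\Sigma_i$.
\end{itemize}
\end{corollary}

\subsection{Generic invariant boundaries}
For a finite group $G$ of isometries of $\R^N$, White conjectured that a generic closed $G$-invariant submanifold bounds no immersed minimal submanifold with a nontrivial Jacobi field vanishing on the boundary \cite[Conjecture 4.1]{W17}. He noted that this is known when the minimal submanifold and the Jacobi field are both invariant.

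\begin{theorem}\label{Thm: boundary}
Let a finite group $G\subset O(N)$ act on a closed manifold $B$, freely on a dense subset. Then for a generic smooth equivariant embedding $b:B\to\R^N$, no compact immersed minimal submanifold bounded by a union of components of $b(B)$ has a nontrivial Jacobi field vanishing on the boundary. If $B$ is connected, the same holds for every action of $G$ on $B$.
\end{theorem}

\subsection{The method}
The proofs in \cite{W91,W17,Wang} perturb the metric so that $\Sigma$ stays minimal while its Jacobi operator changes. If $\fK(\Sigma)\neq0$, the translates of $\Sigma$ fill an open set, and these perturbations are not available. An invariant metric may depend on only one variable. The failure of transversality then says only that certain integrals over the intersections of $\Sigma$ with orbits vanish.

We regard an invariant function as time and write the minimal hypersurface equation in Hamiltonian form. A variation supported in a very short time interval changes the metric at that time by a definite amount, but it hardly changes the Cauchy data of $\Sigma$. Combined with Sard's theorem, this shows that at a generic metric, identities between Cauchy data and the metric can be differentiated in the metric alone. The higher derivatives of the Hamiltonian with respect to the metric span, up to a positive factor, an algebra of functions of the tangent plane. In effect we may therefore perturb area by invariant \emph{anisotropic} integrands, and these can be chosen to vanish along $\Sigma$.

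The short variations are the needle variations of optimal control \cite{Pon}. The idea that a generic control realizes higher order directions at first order is due, in finite dimensions, to Sontag \cite{So} and Coron \cite{Co}. Control theory was applied to generic closed orbits by Rifford--Ruggiero \cite{RR}. The use of a nonnegative perturbation vanishing on $\Sigma$ follows White \cite{W17}.

\subsection{Outline}
Section \ref{Sec: prelim} reduces Theorem \ref{Thm: main} to a local statement and treats hypersurfaces tangent to the orbits. Section \ref{Sec: needle} introduces the needle variations. Section \ref{Sec: Killing} constructs an integrand whose second variation detects the Jacobi fields outside $\fK(\Sigma)$. Theorem \ref{Thm: main} and Corollary \ref{Cor} are proved in Section \ref{Sec: proof}, and Theorem \ref{Thm: boundary} in Section \ref{Sec: boundary}.

\section{Preliminary}\label{Sec: prelim}

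Until Section \ref{Sec: boundary}, $M$ and $G$ are as in Theorem \ref{Thm: main}. Thus $\dim G\leq n$, the set $M^{prin}$ of points with trivial isotropy is open and dense, and its complement is a finite union of invariant submanifolds of positive codimension.

We use unique continuation \cite{Ar} freely: a Jacobi field on a connected minimal submanifold is zero if it vanishes on an open set. We call $\Sigma$ \emph{tangent} if $\fK(\Sigma)=0$.

\subsection{Two lemmas}
A function on an open subset of a Fr\'echet space is called smooth if all its iterated directional derivatives exist and are jointly continuous in the point and the directions. We write $D_h$ for the derivative in the direction $h$.

\begin{lemma}\label{Lem: Sard}
Let $\cU$ be an open subset of a separable Fr\'echet space, let $Z\subset\R^d$ be open, and let $\cR$ be a countable set of smooth functions on $\cU\times Z$. Then a generic $g\in\cU$ has the following property. For every $z\in Z$ and every direction $h$, there is $\dot z\in\R^d$ such that
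\[
D_hR(g,z)=\partial_zR(g,z)\cdot\dot z\qquad\text{for all $R\in\cR$ with $R(g,z)=0$.}
\]
\end{lemma}

\begin{proof}
Affine subspaces of $\R^d$ with the finite intersection property have a common point. So it suffices to treat one finite tuple $\bR$ of elements of $\cR$. By continuity, we may also fix $h$ in a countable dense set. Let $Y$ be the set of $g$ such that
\begin{equation}\label{Eq: bad}
\bR(g,z)=0,\qquad D_h\bR(g,z)\notin\im\partial_z\bR(g,z)
\end{equation}
for some $z$. For each value of the rank of $\partial_z\bR$, condition \eqref{Eq: bad} is locally closed. Hence $Y$ is a countable union of closed sets.

Restrict $\bR$ to a line $g+sh$, and let $(s,z)$ satisfy \eqref{Eq: bad}. Choose components of $\bR$ whose differentials in $(s,z)$ form a basis for the span of all of them. Near this point they cut out a manifold, whose tangent space at the point is $\ker d\bR$. By \eqref{Eq: bad}, $ds$ vanishes on this tangent space. So $s$ is a critical value of the projection from the regular part of the zero set of a subtuple of $\bR$. By Sard's theorem, $Y$ meets the line in a null set. Thus $Y$ has empty interior, and it is meager.
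\end{proof}

\begin{lemma}\label{Lem: vanishing}
Let $\Psi:N\to E$ be a proper smooth map, with $N\neq\emptyset$, which is equivariant under a compact Lie group. There are an invariant function $F\in C_c^\infty(E)$ and a nonempty open set $\cV\subset N$ such that $F\geq0$, $F\circ\Psi=0$, and the null space of $\Hess F$ at $\Psi(p)$ is $d\Psi(T_pN)$ for every $p\in\cV$.
\end{lemma}

\begin{proof}
Let $r$ be the maximal rank of $d\Psi$. Let $Y$ be an $r$-dimensional submanifold which is the image of a small open set of points of rank $r$. The image of the set of points of smaller rank is closed and has zero $r$-dimensional measure \cite[3.4.3]{Fe}. Near a point of $Y$ outside this image, $\Psi(N)$ is a finite union of $r$-dimensional submanifolds, by properness and the constant rank theorem. After passing to a smaller open subset of $Y$, each of these either contains $Y$ or stays away from it.

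Hence $\Psi(N)$ coincides with $Y$ near some point of $Y$. Multiply the squared distance to $Y$ by a cutoff function supported near this point, and average over the group.
\end{proof}

\subsection{Finite-dimensional reduction}
Let $\iota_0:\Sigma\to M$ be a closed connected two-sided minimal immersion of nullity $j$, for a smooth invariant metric $g_0$. Extend $\iota_0$ to a local diffeomorphism $\Phi:\Sigma\times(-\delta,\delta)\to M$. Let $\A(g,\psi)$ be the $g$-area of the graph $p\mapsto\Phi(p,\psi(p))$. We describe variations of a graph, including Jacobi fields, by the corresponding variations $w$ of $\psi$.

Fix a density on $\Sigma$, and choose functions $e_1,\dots,e_j$ that are $L^2$-dual to a basis of the Jacobi fields of $\iota_0$. By unique continuation, they can be supported in any given nonempty open set. The linearized operator, augmented by the constraints $\int\psi e_i=z_i$ and their Lagrange multipliers, is invertible. So for $(g,z)$ in a neighborhood $\cU\times Z$ of $(g_0,0)$, with $g$ smooth and invariant, $\A(g,\cdot)$ has a unique small constrained critical point $\psi_{g,z}$. It depends smoothly on $(g,z)$, and its graph is minimal outside the supports of the $e_i$. Put
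\[
f(g,z):=\A(g,\psi_{g,z}).
\]
Since the constraints do not depend on $g$,
\begin{equation}\label{Eq: envelope}
D_hf(g,z)=(D_h\A)(g,\psi_{g,z}).
\end{equation}

We write $\nabla=\partial_z$. The minimal graphs near $\iota_0$ are the $\psi_{g,z}$ with $\nabla f=0$, and their nullity is $\dim\ker\nabla^2f$. Those of nullity $j$ are therefore given by
\begin{equation}\label{Eq: top}
\nabla f(g,z)=0,\qquad\nabla^2f(g,z)=0,
\end{equation}
and their Jacobi fields are $w_c:=\partial_c\psi_{g,z}$, $c\in\R^j$.

\begin{proposition}\label{Prop: local}
The reduction can be chosen so that the following holds for generic $g\in\cU$. Suppose that $z$ satisfies \eqref{Eq: top}, and that $\iota_0$ and the graph of $\psi_{g,z}$ are both tangent or both not tangent. Then every $w_c$ belongs to $\fK$.
\end{proposition}

The tangent case is essentially contained in \cite{W17,Wang}. We give a proof because it is the model for the other case.

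\begin{proof}[Proof of Proposition \ref{Prop: local} in the tangent case]
Apply Lemma \ref{Lem: Sard} to the components of $\nabla f$, $\nabla^2f$ and $\nabla D_{h'}f$, with $h'$ in a countable dense set of invariant tensors. By \eqref{Eq: top}, the lemma gives $\nabla D_{h'}f=0$ for all $h'$. Using it again, for each $h$ we find $\dot z$ with
\begin{equation}\label{Eq: model}
\nabla^2D_hf=\nabla^3f\cdot\dot z,\qquad \nabla D_hD_{h'}f=\nabla^2D_{h'}f\cdot\dot z.
\end{equation}
By continuity, the second equation holds for every $h'$.

The action map $G\times\Sigma\to M$ of the graph has rank $n$. Let $F$ be the function given by Lemma \ref{Lem: vanishing} for this map, and take $h=h'=Fg$. The graph is minimal for all the metrics $g+sh$, so $\nabla D_hD_hf=0$. By \eqref{Eq: envelope}, $D_hf$ is $n/2$ times the integral of $F$ over the graph. Hence $\nabla^2D_hf$ is positive definite, by unique continuation. The second equation in \eqref{Eq: model} now gives $\dot z=0$, and the first gives $j=0$.
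\end{proof}

\section{Needle variations of the metric}\label{Sec: needle}

From now on $\iota_0$ is not tangent, and we shrink $\cU\times Z$ so that no graph is tangent. For such a minimal graph, the preimage of $M^{prin}$ is dense in $\Sigma$. Indeed, otherwise an open piece of it would lie in an invariant hypersurface, and $\fK$ would vanish by unique continuation.

\subsection{Hamiltonian form of the equation}
At some point of $M^{prin}$, $\iota_0$ is transverse to the orbit. Since $\dim M/G\geq1$, there is a smooth invariant function $\varphi$ on $M$ such that $\varphi\circ\iota_0$ is not constant. Over a small interval $J$ of regular values, $\Sigma$ is a product $S\times J$, with $S$ closed and nonempty, and with coordinates $(x,t)$, $t=\varphi\circ\iota_0$. Let $y$ be the coordinate in $(-\delta,\delta)$. We choose $\Phi$ so that, over $S\times J$,
\[
\varphi\circ\Phi=t,\qquad\Phi^*d{\rm vol}_{g_0}=dx\,dt\,dy .
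\]
We choose the $e_i$ with support outside $S\times J$. Fix open intervals $I_1,I_2\Subset J$ with disjoint closures, and let $I$ denote either of them. If $\delta$ is small, the part of any graph in $\varphi^{-1}(I)$ is exactly the part over $S\times I$.

A metric $g$ determines, and is determined by, the quadratic form
\[
Q=(d{\rm vol}_g/d{\rm vol}_{g_0})^2\,g^{-1}
\]
on $T^*M$. Where $d\varphi\neq0$, we can write uniquely
\[
Q(\xi)=\sigma^{-1}\xi(N)^2+\gamma(\xi|_{\ker d\varphi}).
\]
Here $N$ is an invariant vector field with $d\varphi(N)=1$, $\sigma$ is a positive invariant function, and $\gamma$ is an invariant positive quadratic form on $(\ker d\varphi)^*$. These three data can be varied independently.

Over $S\times J$, the area of a graph is $\iint\ell\,dx\,dt$, where $\ell=\sqrt{Q(dy-d\psi)}$. Put
\[
v=d_x\psi,\qquad\mu=(dy-v)|_{\ker d\varphi},\qquad\kappa=\frac{\partial\ell}{\partial\psi_t}.
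\]
Then $\sigma\kappa^2<1$, $\partial\kappa/\partial\psi_t>0$ and $\ell^2=\gamma(\mu)/(1-\sigma\kappa^2)$. The Legendre transform $\sH=\kappa\psi_t-\ell$ is
\begin{equation}\label{Eq: H}
\sH(x,t,y,v,\kappa)=\kappa\,(dy-v)(N)-\sqrt{\gamma(\mu)}\,\sqrt{1-\sigma\kappa^2}.
\end{equation}

We call a function $F(x,t,y,v,\kappa)$ a \emph{density}. Evaluating at $y=\psi$ and $v=d_x\psi$, we set
\[
X_F:=(F_\kappa,\ -F_y+\Div_xF_v),\qquad\bF(\psi):=\int_I\int_SF\,dx\,dt.
\]
The minimal hypersurface equation over $S\times J$ is
\begin{equation}\label{Eq: Hamilton}
\partial_t(\psi,\kappa)=X_{\sH}.
\end{equation}
The right side contains no $t$-derivative of the metric.

\subsection{Admissible densities}
Let $M'=M^{prin}\cap\varphi^{-1}(I)\cap\{d\varphi\neq0\}$. A \emph{direction} $q$ is an invariant variation $\sigma'$ of $\sigma$, or an invariant variation $\gamma'$ of $\gamma$, with compact support in $M'$. Fix a countable set $\cQ$ of directions which is dense among those supported in each set of a compact exhaustion of $M'$. Define
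\[
\fF(I):=\{\partial_{q_1}\cdots\partial_{q_l}\sH:\ l\geq1,\ q_i\in\cQ\}.
\]

Since $G$ acts freely on $M'$, the quotient $P=\mathbb P\big((\ker d\varphi)^*|_{M'}\big)/G$ is a manifold. For a fixed metric $g$, let $E=\{\sigma\kappa^2<1\}\subset P\times\R$.

\begin{definition}
A density is \emph{admissible over $I$} if it has the form
\[
F=\sqrt{\gamma(\mu)}\;\widetilde F(G\cdot[\mu],\kappa),
\]
where $\widetilde F\in C_c^\infty(E)$ is even in $\kappa$.
\end{definition}

\begin{lemma}\label{Lem: dense}
Every admissible density is a limit of linear combinations of elements of $\fF(I)$. The convergence is smooth on compact subsets of $\{\sigma\kappa^2<1\}$, with supports over a fixed compact subset of $M'$.
\end{lemma}

\begin{proof}
It suffices to allow arbitrary directions in place of those in $\cQ$. By \eqref{Eq: H}, the derivative of $\sH$ in the directions $\gamma'_1,\dots,\gamma'_a,\sigma'_1,\dots,\sigma'_b$, with $a+b\geq1$, is a nonzero constant times
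\[
\sqrt{\gamma(\mu)}\sqrt{1-\sigma\kappa^2}\ \prod_{i=1}^a\frac{\gamma_i'(\mu)}{\gamma(\mu)}\ \prod_{i=1}^b\frac{\sigma_i'\kappa^2}{1-\sigma\kappa^2}.
\]
Let $\rho\in C_c^\infty(M')$ be invariant and equal to $1$ under the support of $\widetilde F$. As the action on $M'$ is free, there are finitely many functions $\gamma_i'(\mu)/\gamma(\mu)$ which together embed $\{\rho\geq1/2\}\subset P$ in a Euclidean space. We include $\rho$ itself among them, by taking $\gamma'=\rho\gamma$.

Being even in $\kappa$, the function $\widetilde F/\sqrt{1-\sigma\kappa^2}$ is a smooth function of these functions and of $\rho\kappa^2/(1-\sigma\kappa^2)$. We may take this smooth function to vanish where $\rho\leq1/2$. Now approximate it by polynomials without constant term.
\end{proof}

\subsection{Auxiliary parameters}
When $I=I_2$, we need a larger family of graphs. Let $\cO_1,\cO_2,\dots$ be the integrals of the densities in $\fF(I_1)$. They are first order functionals of $\psi$, and they depend on $g$ only over $I_1$. Apply the reduction of Section \ref{Sec: prelim} to $\A+\sum a_i\cO_i$, where finitely many $a_i$ are nonzero and small. This gives $\psi_{g,\zeta}$ and $f(g,\zeta)$, with $\zeta=(z,a)$, and
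\begin{equation}\label{Eq: da}
\partial_{a_i}f=\cO_i(\psi_{g,\zeta}).
\end{equation}
All derivatives in $\zeta$ will be evaluated at $a=0$. They are then smooth functions on all of $\cU\times Z$.

When $I=I_1$, we simply put $\zeta=z$. In both cases, $\psi_{g,\zeta}$ solves \eqref{Eq: Hamilton} over $I$ for every $\zeta$.

Let $\chi(t)q$ denote the variation of the metric obtained by multiplying a direction $q$ by $\chi\circ\varphi$. A variation of $\ell$ at fixed $\psi_t$ is minus the variation of $\sH$ at fixed $\kappa$. So \eqref{Eq: envelope} becomes
\begin{equation}\label{Eq: Df}
D_{\chi(t)q}f=-\int_I\chi(t)\int_S\partial_q\sH\,dx\,dt .
\end{equation}

\subsection{The effect of a needle variation}
Fix $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$. For $t_0\in I$ and $q\in\cQ$, put
\[
\chi_\epsilon(t)=\chi((t-t_0)/\epsilon),\qquad h_\epsilon=\chi_\epsilon(t)q.
\]

\begin{lemma}\label{Lem: needle}
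Fix $(g,z)$. For every multi-index $\beta$ and every $t\in I$, including $t=t_0$,
\[
D_{h_\epsilon}\partial_\zeta^\beta(\psi,\kappa)(\cdot,t)\to0\quad\text{in }C^\infty(S),\qquad D_{h_\epsilon}\partial_\zeta^\beta f\to0,\qquad\text{as }\epsilon\to0.
\]
\end{lemma}

\begin{proof}
The second assertion follows from \eqref{Eq: Df}. For the first, $\dot\psi=D_{h_\epsilon}\psi$ solves
\[
L\dot\psi=\sum_i\dot\lambda_ie_i+\Div(\chi_\epsilon V)+\chi_\epsilon V_0,\qquad\int\dot\psi\,e_i=0.
\]
Here $L$ is elliptic and in divergence form. The coefficients of $L$, the vector field $V$ and the function $V_0$ are smooth on $\Sigma$, smooth in $\zeta$, and independent of $\epsilon$. This system is invertible from $H^1\times\R^j$ to $H^{-1}\times\R^j$, and $\|\chi_\epsilon\|_{L^2}=O(\epsilon^{1/2})$. Hence $\|\dot\psi\|_{H^1}=O(\epsilon^{1/2})$.

Vector fields tangent to the slices $S\times\{t\}$ annihilate $\chi_\epsilon$, and their commutators with $L$ map $H^1$ to $H^{-1}$. The same is true of $\partial_\zeta$. By induction, all derivatives of $\dot\psi$ in $x$ and $\zeta$ are $O(\epsilon^{1/2})$ in $H^1(S\times I)$.

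The function $\dot\kappa=D_{h_\epsilon}\kappa$ is a linear combination of $\dot\psi$, $d\dot\psi$ and $\chi_\epsilon$ with smooth coefficients. Over $I$ we have $\partial_t\kappa=\ell_y-\Div_x\ell_v$. So $\partial_t\dot\kappa$ is a combination of the same quantities and their $x$-derivatives. Therefore $\partial_\zeta^\beta(\dot\psi,\dot\kappa)$ tends to zero in $H^1(I;H^m(S))$ for every $m$. This space embeds in $C^0(I;H^m(S))$.
\end{proof}

Fix a countable dense subset of $S$. Around each of its points, fix coordinates in which $dx$ is Lebesgue measure. For rational $t\in I$, the \emph{observables at time $t$} are the following quantities and all their $\zeta$-derivatives:
\[
\int_{S\times\{t\}}F\,dx,\qquad\partial_x^\alpha\psi(x,t),\qquad\partial_x^\alpha\kappa(x,t),\qquad\text{the components of }\partial_x^\alpha X_F(x,t).
\]
Here $F\in\fF(I)\cup\{\sH\}$, and $x$ is one of the chosen points.

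Let $\cR$ be the polynomial ring over $\mathbb Z$ in the observables, the $\zeta$-derivatives of $f$, and the entries of a variable matrix $C\in\R^{j\times j}$. It is countable, and its elements define smooth functions of $(g,z,C)$. For $q\in\cQ$, let $\partial_q^t$ be the derivation of $\cR$ which replaces $F$ by $\partial_qF$ in the observables at time $t$ that involve a density, and which annihilates all other generators.

An observable at time $t$ depends only on the Cauchy data at time $t$ and on the values of the metric on $\varphi^{-1}(t)$. So Lemma \ref{Lem: needle} and the chain rule give
\begin{equation}\label{Eq: limit}
D_{h_\epsilon}R\to\partial_q^{t_0}R\qquad\text{for all $R\in\cR$ and rational $t_0\in I$.}
\end{equation}

From now on we fix a metric $g$ which is generic in the sense of Lemma \ref{Lem: Sard} for the rings $\cR$ of both intervals. The finite-dimensional variable in that lemma is $(z,C)$.

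\begin{proposition}\label{Prop: needle}
For every $(z,C)$ there is a finite set $T\subset I$ with the following property. If $R\in\cR$ vanishes at $(g,z,C)$, then so does $\partial^t_qR$, for every $q\in\cQ$ and every rational $t\in I\setminus T$.
\end{proposition}

\begin{proof}
Among the elements of $\cR$ that vanish at $(g,z,C)$, choose $R_1,\dots,R_m$ whose differentials in $(z,C)$ span the differentials of all the others. Let $T$ be the set of times that occur in $R_1,\dots,R_m$.

Suppose that $R$ vanishes at $(g,z,C)$, and write $d_{(z,C)}R=\sum b_i\,d_{(z,C)}R_i$. Lemma \ref{Lem: Sard} gives $D_hR=\sum b_iD_hR_i$ for every $h$. Take $h=h_\epsilon$, centered at $t\notin T$. By \eqref{Eq: limit}, the left side tends to $\partial_q^tR$ and the right side tends to zero.
\end{proof}

\section{Detecting the Jacobi fields generated by $G$}\label{Sec: Killing}

Let $z$ satisfy \eqref{Eq: top}, and write $\psi=\psi_{g,z}$. This section proves the following.

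\begin{proposition}\label{Prop: detect}
There is an admissible density $F$ over $I$ such that $d\bF(\psi)=0$, and every Jacobi field $u$ with $d^2\bF(u,u)=0$ belongs to $\fK$.
\end{proposition}

\subsection{The reduced Gauss map}
Let $\Sigma'\subset S\times I$ be the part of the graph that lies in $M'$. It is not empty. Consider
\[
\cG:\Sigma'\to E,\qquad\cG=(G\cdot[\mu],\kappa).
\]
This map is proper. Up to a local diffeomorphism, it is the composition of two maps: the lift of the graph to the bundle of cooriented hyperplanes in $TM$, and the quotient by the free action of $G$ on this bundle.

For a variation $w$ of $\psi$, let $k$ be the corresponding variation of $\kappa$, and put
\[
\mathsf J_pw:=(w,d_xw,k)(p),\qquad\mathsf J'_pw:=(w,d_xw)(p).
\]
Since $\partial\kappa/\partial\psi_t>0$, $\mathsf J_pw$ is equivalent to the $1$-jet of $w$ at $p$. The normal bundle of the lift is the bundle of $1$-jets, and $w$ moves the lift normally by its $1$-jet. Writing $\delta_w\cG$ for the variation of $\cG$, we obtain
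\begin{gather}
\delta_w\cG(p)\in d\cG(T_p\Sigma)\quad\Longleftrightarrow\quad\mathsf J_pw\in\mathsf J_p\fK,\label{Eq: G1}\\
\dim\ker d\cG_p=\dim G-\dim\mathsf J_p\fK.\label{Eq: G2}
\end{gather}

\begin{lemma}\label{Lem: rigid}
Let $u$ be a Jacobi field with $\mathsf J_pu\in\mathsf J_p\fK$ for all $p$ in a nonempty open set $\cV\subset\Sigma'$. Then $u\in\fK$.
\end{lemma}

\begin{proof}
Put $\cK=\fK+\R u$, so that $\mathsf J_p\cK=\mathsf J_p\fK$ on $\cV$. After shrinking $\cV$, we may assume the following:
\begin{itemize}
\item the ranks $r$ of $\mathsf J_p|_\cK$ and $r'$ of $\mathsf J'_p|_\cK$ are constant on $\cV$;
\item some element of $\cK$ has no zero in $\cV$;
\item $\kappa$ vanishes either nowhere or everywhere in $\cV$.
\end{itemize}
For a density $F$, let $(w^F,k^F)$ be the linearization of $X_F$ in the direction $(w,k)$. In particular,
\begin{equation}\label{Eq: wF}
w^F=F_{\kappa y}w+F_{\kappa v}\cdot d_xw+F_{\kappa\kappa}k.
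\end{equation}

\begin{claim}\label{Claim: ranks}
Let $F$ be admissible, $p\in\cV$ and $w\in\cK$.
\begin{itemize}
\item[(a)] If $\mathsf J_pw=0$, then $(w^F,d_xw^F,k^F)(p)\in\mathsf J_p\cK$.
\item[(b)] If $\mathsf J'_pw=0$, then $(w^F,d_xw^F)(p)\in\mathsf J'_p\cK$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim \ref{Claim: ranks}]
Choose $C$ with columns $c_i$ such that the $w_{c_i}$ span $\cK$. Let $\mathsf M(p)$ be the matrix with columns $\mathsf J_pw_{c_i}$. Let $\mathsf M^F(p)$ be the matrix with columns $(w_{c_i}^F,d_xw_{c_i}^F,k_{c_i}^F)(p)$. Differentiating \eqref{Eq: Hamilton} in $z$ gives $\partial_t\mathsf M=\mathsf M^{\sH}$.

Let $\Delta$ be any minor of size $r+1$. Then $\Delta(\mathsf M)=0$ on $\cV$. Differentiating in $t$, we see that
\begin{equation}\label{Eq: minor}
d\Delta_{\mathsf M(p)}\big(\mathsf M^F(p)\big)=0
\end{equation}
holds on $\cV$ for $F=\sH$. At a chosen point $p=(x,t)$ with $t$ rational, the left side is an element of $\cR$, and $\partial_q^t$ acts on it by replacing $F$ with $\partial_qF$. By Proposition \ref{Prop: needle} and induction, \eqref{Eq: minor} holds for all $F\in\fF(I)$ at a dense set of points of $\cV$. By Lemma \ref{Lem: dense} and continuity, it holds on $\cV$ for every admissible $F$.

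Since $\mathsf M(p)$ has rank exactly $r$, the equations \eqref{Eq: minor} say that $\mathsf M^F(p)$ maps $\ker\mathsf M(p)$ into $\im\mathsf M(p)$. This is (a). Deleting the last row and using $r'$ in place of $r$ proves (b).
\end{proof}

The even function $\widetilde F$ in an admissible density can be prescribed freely near a point with $\kappa\neq0$. Near a point with $\kappa=0$, it can be any even function. There are two cases.

{\bf Case 1: $r=r'+1$.} We show that this is impossible. Fix $p\in\cV$, and take $w\in\cK$ with $\mathsf J_pw=(0,0,1)$. The target of $\mathsf J'_p$ has dimension $n$. So the pairs $(s,Y)\in\R\times T_xS$ such that
\[
s\,w'(p)+Yw'(p)=0\qquad\text{for all }w'\in\cK
\]
form a space of dimension $n-r'=n+1-r$. Some element of $\cK$ is nonzero at $p$, so $Y$ determines $s$. The vectors $Y$ therefore form a space of the same dimension.

Let $\kappa_0=\kappa(p)$, and let $\theta$ be a function on $P$ that vanishes at the first component of $\cG(p)$. Take $\widetilde F=\theta\cdot(\kappa-\kappa_0)^2$ near $\cG(p)$. Then $F_{\kappa v}$ and $F_{\kappa\kappa}$ vanish at $p$. By Claim \ref{Claim: ranks}(b) and \eqref{Eq: wF},
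\[
0=s\,w^F(p)+Yw^F(p)=Y(F_{\kappa\kappa})(p)=2\sqrt{\gamma(\mu)}\ Y(\theta\circ\cG)(p).
\]
If $\kappa_0\neq0$, the choice $\widetilde F=(\kappa-\kappa_0)^3$ gives $Y\kappa=0$ in the same way. If $\kappa_0=0$, then $\kappa$ vanishes on $\cV$, and again $Y\kappa=0$. Hence $d\cG_p(Y)=0$. By \eqref{Eq: G2},
\[
n+1-r\leq\dim G-r,
\]
which contradicts $\dim G\leq n$.

{\bf Case 2: $r=r'$.} In this case,
\begin{equation}\label{Eq: nodt}
\text{if $w'\in\cK$ and $\mathsf J'_pw'=0$, then $\mathsf J_pw'=0$.}
\end{equation}
The spaces $\cK_p=\{w\in\cK:\mathsf J_pw=0\}$ form a vector bundle over $\cV$. Let $p\mapsto w_p$ be a local section of it. Differentiate the identities $w_p(p)=0$ and $dw_p(p)=0$ along a vector $Y$. For $w'=\partial_Yw_p\in\cK$, this gives
\begin{equation}\label{Eq: section}
w'(p)=0,\qquad dw'(p)=-\Hess w_p(Y,\cdot).
\end{equation}

Take $F$ independent of $\kappa$ near $\cG(p)$, and put $w=w_p$. Then $w^F=0$ near $p$, and
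\[
k^F(p)=\sum_{i,l}F_{v_iv_l}\,\partial_{x_i}\partial_{x_l}w(p).
\]
By Claim \ref{Claim: ranks}(a) and \eqref{Eq: nodt}, this number is zero. The fiber with coordinates $v$ embeds in $P$, because the action is free. So $(F_{v_iv_l})$ is an arbitrary symmetric matrix, and $\Hess w_p$ vanishes on $T_xS\times T_xS$.

For $Y\in T_xS$, \eqref{Eq: section} now gives $\mathsf J_p'w'=0$. By \eqref{Eq: nodt}, $\Hess w_p(Y,\cdot)=0$. By the symmetry of the Hessian, the same argument then applies to $Y=\partial_t$. Thus $\Hess w_p=0$, and \eqref{Eq: section} shows that $\partial_Yw_p\in\cK_p$ for every $Y$.

It follows that the subspace $\cK_p\subset\cK$ is locally constant in $p$. Its elements vanish on an open set, so $\cK_p=0$. Hence $\mathsf J_p$ is injective on $\cK$. Since $\mathsf J_p\cK=\mathsf J_p\fK$, we conclude that $\cK=\fK$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop: detect}]
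Apply Lemma \ref{Lem: vanishing} to the map $\Sigma'\times\{\pm1\}\to E$ given by $(G\cdot[\mu],\pm\kappa)$, with the evident actions of $\mathbb Z_2$. We obtain an even function $\widetilde F\geq0$ and a nonempty open set $\cV\subset\Sigma'$. Let $F$ be the corresponding admissible density. Since $\widetilde F$ and $d\widetilde F$ vanish on $\cG(\Sigma')$, we have $d\bF(\psi)=0$ and
\[
d^2\bF(u,u)=\iint\sqrt{\gamma(\mu)}\ \Hess\widetilde F(\delta_u\cG,\delta_u\cG)\,dx\,dt .
\]
The integrand is nonnegative. If the integral vanishes, then $\delta_u\cG(p)\in d\cG(T_p\Sigma)$ for all $p\in\cV$. By \eqref{Eq: G1} and Lemma \ref{Lem: rigid}, $u\in\fK$.
\end{proof}

\section{Proof of the main theorem}\label{Sec: proof}

\subsection{Anisotropic perturbations}
We first show that Lemma \ref{Lem: Sard} remains true when a variation of the metric is replaced by an admissible density.

\begin{proposition}\label{Prop: extension}
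Let $z\in Z$, and let $F$ be admissible over $I$. There is $\dot z\in\R^j$ such that
\[
\partial_\zeta^\beta\big[\bF(\psi_{g,\zeta})\big]=\nabla\partial_\zeta^\beta f\cdot\dot z\qquad\text{for every $\beta$ with }\partial^\beta_\zeta f(g,z)=0.
\]
\end{proposition}

\begin{proof}
As in Lemma \ref{Lem: Sard}, it suffices to consider a finite tuple $\bR=(\partial_\zeta^{\beta_i}f)_i$ that vanishes at $(g,z)$. Put
\[
\mathbf v(F,t):=\Big(\partial_\zeta^{\beta_i}\int_{S\times\{t\}}F\,dx\Big)_i .
\]
We claim that $\mathbf v(F,t)\in\im\nabla\bR$ for all $F\in\fF(I)$ and $t\in I$. For $F=\partial_q\sH$, this follows from Lemma \ref{Lem: Sard} and \eqref{Eq: Df}, because $\chi$ is arbitrary.

Suppose that the claim holds for $F$, and let $r$ be the rank of $\nabla\bR$ at $(g,z)$. Then all minors of size $r+1$ of the matrix $[\nabla\bR\,|\,\mathbf v(F,t)]$ vanish. For rational $t$ they belong to $\cR$, and $\partial_q^t$ acts only on the last column. By Proposition \ref{Prop: needle}, the minors of size $r+1$ of $[\nabla\bR\,|\,\mathbf v(\partial_qF,t)]$ vanish for a dense set of $t$, and hence for all $t$. This proves the claim for $\partial_qF$.

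The proposition follows by integrating in $t$ and applying Lemma \ref{Lem: dense}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm: main}}

\begin{proof}[Proof of Proposition \ref{Prop: local} in the non-tangent case]
Let $z$ satisfy \eqref{Eq: top}. Let $F_1$ and $F_2$ be the densities that Proposition \ref{Prop: detect} gives over $I_1$ and $I_2$.

{\bf Step 1.} Apply Proposition \ref{Prop: extension} over $I_1$ to the vanishing derivatives $\nabla f$. Since $\nabla^2f=0$, we get $\nabla[\bF(\psi_{g,z})]=0$ for every admissible $F$ over $I_1$. The claim in its proof gives the same for every $F\in\fF(I_1)$. In view of \eqref{Eq: da},
\begin{equation}\label{Eq: first order}
\nabla\partial_{a_i}f(g,z)=0\qquad\text{for all }i.
\end{equation}

{\bf Step 2.} Apply Proposition \ref{Prop: extension} over $I_2$ to the density $F_2$. The derivatives $\nabla^2f$ and $\nabla\partial_{a_i}f$ vanish, by \eqref{Eq: top} and \eqref{Eq: first order}. Since $d\bF_2(\psi)=0$, we obtain $\dot z$ such that, for all $c\in\R^j$ and all $i$,
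\begin{align}
d^2\bF_2(w_c,w_c)&=\nabla^3f(c,c,\dot z),\label{Eq: A}\\
d^2\bF_2(w_c,\partial_{a_i}\psi)&=\partial_c\partial_{\dot z}\big[\cO_i(\psi_{g,z})\big].\label{Eq: B}
\end{align}

Here $\partial_{a_i}\psi$ is obtained by applying the inverse of the constrained linearized operator to $-d\cO_i(\psi)$. So both sides of \eqref{Eq: B} depend linearly and continuously on the density of $\cO_i$. By Lemma \ref{Lem: dense}, we may replace $\cO_i$ by $\bF_1$. The left side is then zero, because $d\bF_1(\psi)=0$. The right side becomes $d^2\bF_1(w_c,w_{\dot z})$. Taking $c=\dot z$, Proposition \ref{Prop: detect} gives $w_{\dot z}\in\fK$.

{\bf Step 3.} Choose a one-parameter subgroup of $G$ that generates $w_{\dot z}$. It moves the graph through minimal hypersurfaces of nullity $j$. These form a curve of solutions of \eqref{Eq: top} with velocity $\dot z$. Hence $\nabla^3f(\cdot,\cdot,\dot z)=0$. By \eqref{Eq: A}, $d^2\bF_2(w_c,w_c)=0$ for every $c$, and Proposition \ref{Prop: detect} gives $w_c\in\fK$.
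\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: main}]
Passing to a double cover, we may restrict to two-sided immersions. First let $k=\infty$. There are countably many possibilities for the manifold $\Sigma$, its nullity $j$, and its type (tangent or not). For each of them, the pairs $(g,\iota)$ with $\iota$ a $g$-minimal immersion of this kind form a second countable space. This space is therefore covered by countably many of the reductions in Proposition \ref{Prop: local}. Outside the union of the corresponding meager sets, the theorem holds.

Now let $k<\infty$. Let $Y_m$ be the set of invariant $C^k$ metrics that admit a closed connected two-sided minimal immersion with area and second fundamental form bounded by $m$, and with nullity greater than $\dim\fK$. Along a convergent sequence of metrics, such immersions subconverge in $C^{2,\alpha}$ after reparametrization. In the limit, the nullity cannot decrease and $\dim\fK$ cannot increase. So $Y_m$ is closed. Smooth invariant metrics are dense, so $Y_m$ has empty interior by the case $k=\infty$. Hence $\bigcup_mY_m$ is meager.
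\end{proof}

\subsection{Proof of Corollary \ref{Cor}}
\begin{proof}
Let $g$ be as in Theorem \ref{Thm: main}. A Killing field is divergence free and $H^1(M;\R)=0$, so its flux through a closed two-sided immersed hypersurface is zero. By Theorem \ref{Thm: main}, no such minimal hypersurface has a positive Jacobi field.

We recall Sharp's compactness theorem \cite[Theorems 2.3 and A.6]{Sharp}. Let $g_i\to g$ smoothly, and let $\Sigma^i$ be closed embedded $g_i$-minimal hypersurfaces with bounded area and index. Then a subsequence converges to a closed embedded minimal hypersurface with multiplicities. The convergence is smooth along components of multiplicity one. A component of higher multiplicity, or its two-sided double cover, has a positive Jacobi field. In our situation the convergence is therefore smooth, with multiplicity one.

For (i), it remains to see that each $G$-orbit is isolated. In the finite-dimensional reduction, the orbit has dimension $\dim\fK=j$. So it contains all the nearby minimal hypersurfaces.

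For (ii), choose generic metrics $g_i\to g$, with no symmetry. By \cite{Zhou,MN}, $\omega_p(M,g_i)$ is the area of a closed embedded two-sided $g_i$-minimal hypersurface of multiplicity one and index $p$. Let $\Sigma$ be a smooth limit of these. Its area is $\omega_p(M,g)$. By the continuity of eigenvalues, $p$ lies between its index and the sum of its index and its nullity. By Theorem \ref{Thm: main}, the nullity of $\Sigma_i$ is $\dim(G/G_{\Sigma_i})$.
\end{proof}

\section{Generic invariant boundaries}\label{Sec: boundary}

We now prove Theorem \ref{Thm: boundary}. The unit conormal takes the place of the Cauchy data, and the needle variations are concentrated near one orbit of the boundary.

\begin{proof}[Proof of Theorem \ref{Thm: boundary}]
First suppose that $B$ is connected, and let $H$ be the kernel of the action. Then $G/H$ acts freely on a dense subset. Every equivariant embedding takes values in the fixed subspace of $H$, and so does every compact minimal submanifold that it bounds. The components of a Jacobi field orthogonal to this subspace are harmonic, so they vanish if they vanish on the boundary. Thus the second statement follows from the first. For the first statement, we may assume that the minimal submanifold $\Sigma$ is connected and that $m=\dim\Sigma\geq2$.

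{\bf Step 1: reduction.} Fix a minimal immersion $X_0$ of $\Sigma$ with boundary values $b_0$ and Dirichlet nullity $j$. Fix a linear operator ${\rm Ext}$ that extends maps from $\partial\Sigma$ to maps supported in a collar. Up to reparametrization, the immersions near $X_0$ with boundary values $b$ are $X_0+{\rm Ext}(b-b_0)+\psi$, where $\psi$ is normal to $X_0$ and vanishes on $\partial\Sigma$. Here $b$ need not be equivariant.

Choose the constraints $e_i$ with support outside the collar. As in Section \ref{Sec: prelim}, we obtain a reduced area $f(b,z)$ and immersions that are minimal in the collar. If $\eta=\eta_{b,z}$ is their outer unit conormal, then
\begin{equation}\label{Eq: conormal}
D_Vf=\int_{\partial\Sigma}\langle\eta,V\rangle .
\end{equation}
It suffices to show that, for generic equivariant $b$, the equations \eqref{Eq: top} force $j=0$.

Fix invariant open sets $O_1,O_2\subset B$ that have disjoint closures, consist of points with trivial isotropy, and both meet $\partial\Sigma$. Let $O$ denote either one. A density over $O$ is now an invariant smooth function $F(x,\eta)$ on $B\times\R^N$, supported over a compact subset of $O$. We put $\bF=\int_{\partial\Sigma}F(x,\eta(x))$.

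For $O=O_1$, put $\zeta=z$. For $O=O_2$, we use auxiliary parameters. Take a countable dense family of densities $F^i$ over $O_1$, with integrals $\cO_i(b,z)$. Set
\[
W_i(b,z):=F^i_\eta(x,\eta_{b,z}(x)),\qquad\eta_{b,\zeta}:=\eta_{b+\sum a_iW_i,\,z},\qquad\partial_{a_i}f:=\cO_i .
\]
The last equation is a definition, and we use only derivatives of order at most one in $a$.

Let $V$ be supported in $O_2$. With $W_i$ held fixed, \eqref{Eq: conormal} gives $D_V\cO_i=D_VD_{W_i}f=D_{W_i}D_Vf$. So in both cases
\begin{equation}\label{Eq: conormal2}
D_V\partial_\zeta^\beta f=\partial_\zeta^\beta\int_{\partial\Sigma}\langle\eta_{b,\zeta},V\rangle\qquad\text{for $V$ supported in $O$.}
\end{equation}

{\bf Step 2: needle variations.} Let $x_0\in O$, and let $e\in\R^N$ be normal to $b(B)$ at $x_0$. Use coordinates centered at $x_0$ that are orthonormal there. Let $\chi\geq0$ be a radial bump function with a positive maximum at $0$. Put $V_\epsilon=\epsilon\chi(x/\epsilon)e$, and extend it equivariantly. We claim that there is a constant $c_0>0$ such that, if $x_0\in\partial\Sigma$,
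\begin{equation}\label{Eq: needle boundary}
D_{V_\epsilon}\eta(x_0)\to c_0\big(e-\langle e,\eta\rangle\eta\big)(x_0).
\end{equation}
The same holds at each $\tau x_0\in\partial\Sigma$, $\tau\in G$, with $\tau e$ in place of $e$. At all other points, $D_{V_\epsilon}\eta\to0$. These limits hold with all $\zeta$-derivatives, and $D_{V_\epsilon}\partial^\beta_\zeta f\to0$.

Indeed, the normal part $w_\epsilon$ of the induced variation solves the constrained linearized problem with boundary values $V_\epsilon^\perp$. This problem is invertible, so $\|w_\epsilon\|_{H^1}=O(\epsilon^{m/2})$. Hence $w_\epsilon\to0$ smoothly away from the orbit of $x_0$. In particular, $D_{V_\epsilon}W_i\to0$ when $O=O_2$.

At $x_0$, the rescaled fields $\epsilon^{-1}w_\epsilon(\epsilon\,\cdot)$ have bounded energy. By boundary Schauder estimates, they converge smoothly on compact sets to $\widetilde\chi\,e^\perp$. Here $\widetilde\chi$ is the harmonic extension of $\chi$ to the half-space with finite energy, and $e^\perp=e-\langle e,\eta\rangle\eta$. Since $dV_\epsilon(x_0)=0$, the variation of $\eta(x_0)$ is the normal part of $\partial_\eta w_\epsilon(x_0)$. This proves \eqref{Eq: needle boundary}, with $c_0=\partial_\eta\widetilde\chi(0)$, which is positive by Hopf's lemma. The $\zeta$-derivatives satisfy the same estimates, as one sees by differentiating the linearized problem. The assertion about $f$ follows from \eqref{Eq: conormal2}.

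{\bf Step 3: Proposition \ref{Prop: extension} holds for all densities over $O$.} For $x\in O$ and a polynomial $P$ on $\R^N$, put
\[
P_x:=\sum_{\tau\in G,\ \tau x\in\partial\Sigma}P\big(\tau^{-1}\eta(\tau x)\big).
\]
Let $\cR$ be the ring generated by the $\zeta$-derivatives of $f$ and of the $P_x$. Here $P$ runs through the monomials, and $x$ through a countable dense subset of $O$. Let $b$ be generic for $\cR$ in the sense of Lemma \ref{Lem: Sard}. By Step 2 and the proof of Proposition \ref{Prop: needle}, there is a finite union of orbits such that, for needles centered outside it, $\lim D_{V_\epsilon}R=0$ whenever $R\in\cR$ vanishes at $(b,z)$.

Let $\bR=(\partial_\zeta^{\beta_i}f)_i$ be a finite tuple that vanishes at $(b,z)$, with all $\beta_i\neq0$. These are the only tuples we need. We claim that $(\partial_\zeta^{\beta_i}P_x)_i\in\im\nabla\bR$ for all $P$ and $x$.

This is trivial for constant $P$. For linear $P$, it follows from Lemma \ref{Lem: Sard} and \eqref{Eq: conormal2}, because $V$ is an arbitrary equivariant field. Suppose that it holds in degrees at most $d$, and let $P$ be a monomial of degree $d\geq1$. We differentiate minors as in Proposition \ref{Prop: extension}, now using \eqref{Eq: needle boundary}. For a dense set of $x$, this gives the claim for
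\[
\partial_eP-d\,\langle e,\eta\rangle P,
\]
where $e$ is any normal vector at $x$. Hence the claim holds for $\langle e,\eta\rangle P$. Since $\eta$ is itself normal to $b(B)$, it holds for all polynomials of degree $d+1$. By continuity it holds at every $x$. Approximating $F(x,\cdot)$ by polynomials and integrating in $x$ completes Step 3.

{\bf Step 4: conclusion.} Let $z$ satisfy \eqref{Eq: top}. Choose a small open set in $O\cap\partial\Sigma$ that is disjoint from its other translates, and on which the vectors $\tau^{-1}\eta(\tau x)$ take a constant number of distinct values $\eta_1(x),\dots,\eta_l(x)$. Let $\rho\geq0$ be a nonzero cutoff function supported in it. Extend
\[
F(x,\eta)=\rho(x)\prod_{i=1}^l|\eta-\eta_i(x)|^2
\]
to an invariant density.

This density vanishes to first order along the conormal of $\Sigma$, so $d\bF=0$. If $u$ is a Jacobi field that vanishes on $\partial\Sigma$ and $d^2\bF(u,u)=0$, then the normal part of $\partial_\eta u$ vanishes on an open subset of $\partial\Sigma$. By unique continuation, $u=0$. So Proposition \ref{Prop: detect} holds with $\fK=0$.

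Let $F_1$ and $F_2$ be such densities over $O_1$ and $O_2$. Exactly as in Section \ref{Sec: proof}, we obtain \eqref{Eq: first order} and a vector $\dot z$ that satisfies \eqref{Eq: A} and \eqref{Eq: B}. In \eqref{Eq: B}, $\partial_{a_i}\psi$ now stands for $\partial_{a_i}\eta=D_{W_i}\eta$. When we replace $F^i$ by $F_1$, the field $W_i$ becomes zero. So \eqref{Eq: B} gives $d^2\bF_1(w_{\dot z},w_{\dot z})=0$, and hence $\dot z=0$. Then \eqref{Eq: A} gives $w_c=0$ for all $c$, that is, $j=0$.
\end{proof}

\end{document}
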